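# A short proof of non-degeneracy for the critical Lane–Emden system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that ground states of the critical Lane–Emden system are non-degenerate at every point of the critical hyperbola. A single chain of integral inequalities for the Green function of a half-space shows that every decaying solution of the linearized system is radial, modulo translation modes. The radial case is a Volterra equation with a nonnegative kernel. The proof needs no spherical harmonics, no decay rates for the linearized system and no sharp asymptotics of the ground state.

## 1. Introduction

Let $n\ge3$ and let $p,q>0$ satisfy $\frac1{p+1}+\frac1{q+1}=\frac{n-2}{n}$. Put $\alpha=\frac n{q+1}$ and $\beta=\frac n{p+1}$. Then

$$\alpha+\beta=n-2,\qquad p\beta=\alpha+2,\qquad q\alpha=\beta+2. \tag{1}$$

In particular $pq>1$, $\alpha=\frac{2(p+1)}{pq-1}$ and $\beta=\frac{2(q+1)}{pq-1}$. We consider positive radial classical solutions of

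$$-\Delta U=V^p,\quad -\Delta V=U^q\quad\text{in }\mathbb R^n,\qquad U\in L^{q+1}(\mathbb R^n),\quad V\in L^{p+1}(\mathbb R^n). \tag{2}$$

The ground states found by Lions [8] are such solutions, after a translation [1, 5]. They are unique up to scaling [6]. The linearized system is

$$-\Delta\phi=a\psi,\quad -\Delta\psi=b\phi\quad\text{in }\mathbb R^n,\qquad a:=pV^{p-1},\quad b:=qU^{q-1}. \tag{3}$$

By dilation and translation invariance, it has the solutions

$$Z_0=(x\cdot\nabla U+\alpha U,\ x\cdot\nabla V+\beta V),\qquad Z_i=(\partial_iU,\partial_iV),\quad 1\le i\le n.$$

**Theorem.** *Let $n\ge 3$, let $(p,q)$ be any point of the critical hyperbola, and let $(U,V)$ be a positive radial solution of (2). Then every weak solution $(\phi,\psi)$ of (3) that tends to $(0,0)$ at infinity is a linear combination of $Z_0,\dots,Z_n$.*

### Previous results

The scalar equations corresponding to $p=\frac{n+2}{n-2}$ and to $p=1$ were treated by Rey [11] and by Lu and Wei [9]. Kim and Pistoia [7, Theorem 1.1] proved the theorem for $p$ near $\frac{n+2}{n-2}$, and for $p$ near $1$ when $n\ge5$. They perturb from the scalar cases, using compactness and decay estimates uniform in $p$.

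Frank, Kim and Pistoia [4] then proved it on the whole hyperbola, both for decaying solutions and for solutions in the energy space. Theirs is the simplest earlier proof that we know. For decaying solutions it consists of:

1. the sharp asymptotics of $(U,V)$, quoted from [6];
2. an iteration of barrier estimates, in two ranges of $p$, which puts $(\phi,\psi)$ in the energy space;
3. a decomposition into spherical harmonics, with an ODE monotonicity lemma for the degrees $0$ and $1$;
4. for higher degrees, an integral identity, a case analysis of the first zeros of the two components, and Hardy and Sobolev inequalities for the boundary terms at infinity.

Recently H. Lu [10] proved radial non-degeneracy for more general Riesz potentials, using total positivity and spectral theory.

### What is new

The statement is known, and the contribution is the proof. Items 2 and 4 and the nonradial part of item 3 are all replaced by the one-line computation (8) below. That computation needs only $\nabla(U^q)\in L^1$, so item 1 is replaced by a single non-sharp upper bound, which we prove directly. There are no case distinctions in $p$ or $n$. Notably, the coefficient $a$, which is unbounded when $p<1$, never has to be estimated.

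The tools are interior regularity, the maximum principle, Hopf's lemma, Tonelli's theorem and Picard iteration. No earlier non-degeneracy or uniqueness theorem for (2) is used, even in the scalar cases. Section 5 shows that the same proof gives the energy-space theorem of [4].

Several of the ideas have a history. Comparing the odd part of a linearized solution with a directional derivative is known for scalar equations; see Damascelli, Grossi and Pacella [2] and Fall and Weth [3]. Testing against a positive solution of the adjoint problem is the classical Perron–Frobenius device. Our radial step is the monotonicity argument of [4], written in integral form.

## 2. Preliminaries

Exchanging the two components if necessary, we assume $p\le q$. Then $q>1$ and $\alpha\le\beta$. We write $r=|x|$ and $h^+=\max\{h,0\}$. Since $U,V>0$, interior regularity shows that $U,V,a,b$ and all weak solutions of (3) are smooth.

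### The ground state

For $r>0$,

$$0<-rU'\le(n-2)U,\qquad 0<-rV'\le(n-2)V. \tag{4}$$

Indeed, $r^{n-1}U'=-\int_0^r s^{n-1}V^p\,ds<0$. The function $A=rU'+(n-2)U$ satisfies $A'=-rV^p<0$. If $A(r_0)<0$, then $rU'\le A(r_0)$ for $r\ge r_0$, so $U\to-\infty$, which is impossible. The same argument applies to $V$.

Since $U$ is decreasing, $r^nU(r)^{q+1}\le C\int_{r/2<|y|<r}U^{q+1}\to0$, and likewise for $V$. Thus

$$r^\alpha U\to0,\qquad r^\beta V\to0\qquad\text{as } r\to\infty. \tag{5}$$

By (4) and (5), all of $Z_0,\dots,Z_n$ tend to zero at infinity. We need one more bound.

**Lemma 1.** *We have $U^q\le Cr^{-n}$.*

This is a weak form of the known asymptotics. By (4),

$$|B_r|\,U(r)^q\le\int_{B_r}U^q=-|\partial B_r|\,V'(r)\le Cr^{n-2}V(r),$$

and $r^{n-2}V(r)$ has a finite limit at infinity by [6, Theorem 2]. Section 4 gives a direct proof that does not use [6].

By Lemma 1 and (4), the continuous function $b|\nabla U|=qU^{q-1}|U'|$ is $O(r^{-n-1})$ at infinity. Hence

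$$b\,|\nabla U|\in L^1(\mathbb R^n)\cap L^\infty(\mathbb R^n). \tag{6}$$

### Green functions

Let $\Gamma(x)=c_n|x|^{2-n}$ be the fundamental solution of $-\Delta$. For a unit vector $e$, put $H=\{x\cdot e>0\}$ and $x^*=x-2(x\cdot e)e$. The Green functions of $\Omega=\mathbb R^n$ and $\Omega=H$ are, respectively,

$$G(x,y)=\Gamma(x-y)\qquad\text{and}\qquad G(x,y)=\Gamma(x-y)-\Gamma(x^*-y).$$

Both are symmetric and strictly positive on $\Omega\times\Omega$. For $F\ge0$ we write $G(F)(x)=\int_\Omega G(x,y)F(y)\,dy$, allowing the value $+\infty$.

**Lemma 2.** *Let $h\in C^\infty(\overline\Omega)$ vanish on $\partial\Omega$ and tend to zero at infinity, and let $F=-\Delta h$. Then $h^+\le G(F^+)$. If $F\ge0$, then $h=G(F)$.*

*Proof.* Let $G_R$ be the Green function of the ball or half-ball $\Omega\cap B_R$. Then $0\le G_R\uparrow G$ as $R\to\infty$. The function $h-G_R(F)$ is harmonic in $\Omega\cap B_R$ and has the same boundary values as $h$. By the maximum principle it tends to zero as $R\to\infty$. So $h=\lim G_R(F)\le G(F^+)$. If $F\ge 0$, monotone convergence gives equality. ∎

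## 3. Proof of the theorem

**Step 1: normalization.** At the origin, the first component of $Z_0$ has value $\alpha U(0)\neq0$ and gradient zero. For $i\ge1$, the first component of $Z_i$ has value zero and gradient $-\frac1nV(0)^pe_i\ne0$. After subtracting a linear combination of $Z_0,\dots,Z_n$, we may therefore assume that

$$\phi(0)=0,\qquad\nabla\phi(0)=0.$$

We must show that $\phi=\psi=0$.

**Step 2: $\phi$ and $\psi$ are radial.** Fix a unit vector $e$, let $G$ be the Green function of $H$, and set

$$f(x)=\phi(x)-\phi(x^*),\qquad g(x)=\psi(x)-\psi(x^*),\qquad w=-\partial_eU,\qquad z=-\partial_eV.$$

Both $(f,g)$ and $(w,z)$ solve (3), vanish on $\partial H$ and tend to zero at infinity. By (4), $w,z>0$ in $H$. Lemma 2 gives

$$f^+\le G(ag^+),\qquad g^+\le G(bf^+),\qquad w=G(az),\qquad z=G(bw)\qquad\text{in }H. \tag{7}$$

By (7), the symmetry of $G$ and Tonelli's theorem,

$$\int_H bw\,f^+\ \le\ \int_H bw\,G(ag^+)\ =\ \int_H az\,g^+\ \le\ \int_H az\,G(bf^+)\ =\ \int_H bw\,f^+. \tag{8}$$

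The two ends coincide. They are finite by (6), because $f$ is bounded. So both inequalities are equalities. Since $bw>0$ and $az>0$, it follows from (7) that

$$f^+=G(ag^+),\qquad g^+=G(bf^+)\qquad\text{a.e. in }H.$$

Suppose that $f^+$ or $g^+$ is not identically zero in $H$. Since $G>0$, both are then positive almost everywhere in $H$. By continuity, $f\ge0$ and $-\Delta f=ag\ge0$ in $H$, with $f\not\equiv0$ and $f(0)=0$. The strong maximum principle and Hopf's lemma give $\partial_ef(0)>0$. This contradicts $\partial_ef(0)=2\partial_e\phi(0)=0$.

Hence $f,g\le0$ in $H$. The same argument applies to $(-\phi,-\psi)$, so $f=g=0$. Thus $\phi$ and $\psi$ are invariant under reflection in every hyperplane through the origin, which means that they are radial.

**Step 3: $\phi$ and $\psi$ vanish.** Put $\chi=-\psi$ and $c=\chi(0)$. Changing the sign of $(\phi,\psi)$ if necessary, assume $c\ge0$. The system reads $\Delta\phi=a\chi$, $\Delta\chi=b\phi$. Integrating twice in $r$ and using $\phi(0)=0$, we get

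$$\phi(r)=\int_0^rk(r,s)\,a(s)\chi(s)\,ds,\qquad \chi(r)=c+\int_0^rk(r,s)\,b(s)\phi(s)\,ds,$$

where $k(r,s)=\frac{s}{n-2}\big(1-(s/r)^{n-2}\big)\ge0$.

This is a linear Volterra system with locally bounded kernels. Its unique continuous solution is the limit of the Picard iterates starting from $(0,0)$. These iterates are nonnegative, so $\phi\ge0$ and therefore $\chi\ge c$ everywhere. Since $\chi\to0$ at infinity, $c=0$. Then all the iterates vanish, and $\phi=\psi=0$. ∎

## 4. A direct proof of Lemma 1

We use a standard absorption argument with a truncated weight. In this section $G$ is the Green function of $\mathbb R^n$. By (5) and Lemma 2, $U=G(V^p)$ and $V=G(U^q)$.

Let $\theta=\alpha/q$. For $\delta>0$ put

$$m(r)=\max\{\delta,r^{-\theta}\},\qquad S=\sup_{r>0}\frac{r^\alpha U(r)}{m(r)}.$$

By (5), $S<\infty$. We shall bound $S$ independently of $\delta$. Below, $C$ denotes constants that depend only on $n,p,q$.

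For $0<s<n-2$, the integral $G(r^{-s-2})$ converges away from the origin, and by scaling it is a constant multiple of $r^{-s}$. Since $\theta/p<\alpha$ and $\theta<\alpha\le\beta$, the four exponents $s=\beta,\ \beta+\theta/p,\ \alpha,\ \alpha+\theta$ lie in this range. Bounding a maximum by a sum, we obtain

$$G(r^{-\beta-2}m^{1/p})\le Cr^{-\beta}m^{1/p},\qquad G(r^{-\alpha-2}m)\le Cr^{-\alpha}m. \tag{9}$$

Let $\varepsilon>0$. By (5) and $pq>1$, there is $R$ such that $(r^\alpha U)^{pq-1}\le\varepsilon$ for $r\ge R$. For $r\le R$ we have $m\ge R^{-\theta}$. Hence, for all $r>0$,

$$(r^\alpha U)^{pq}\le Mm,\qquad M:=\varepsilon S+K_\varepsilon,$$

where $K_\varepsilon=R^\theta\sup(r^\alpha U)^{pq}$ does not depend on $\delta$. By (1) and (9) we get, in turn,

$$U^q\le r^{-\beta-2}(Mm)^{1/p},\qquad V\le Cr^{-\beta}(Mm)^{1/p},$$

$$V^p\le Cr^{-\alpha-2}Mm,\qquad U\le Cr^{-\alpha}Mm.$$

Thus $S\le C(\varepsilon S+K_\varepsilon)$. Choosing $\varepsilon=1/(2C)$ gives $S\le2CK_\varepsilon$. Letting $\delta\to0$, we find $U\le 2CK_\varepsilon\, r^{-\alpha-\theta}$. Since $q(\alpha+\theta)=(q+1)\alpha=n$, the lemma follows. ∎

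## 5. Solutions in the energy space

The energy space for (3) is $\dot W^{2,\frac{p+1}p}\times\dot W^{2,\frac{q+1}q}$, which embeds in $L^{q+1}\times L^{p+1}$. The following variant therefore contains the energy-space theorem of [4]. Let $X$ be the linear span of $C_0(\mathbb R^n)$ and the spaces $L^s(\mathbb R^n)$, $1\le s<\infty$.

**Proposition.** *The conclusion of the theorem holds for every weak solution of (3) with $\phi,\psi\in X$.*

*Proof.* The space $X$ is invariant under reflections and contains the components of $Z_0,\dots,Z_n$. If $h\in X$ is continuous, the mean of $|h|$ over $B_R$ tends to zero. So its mean over $\partial B_R$ tends to zero along some sequence $R\to\infty$. Section 3 used the decay of $(\phi,\psi)$ in three places.

* *To apply Lemma 2 to $h=f$ and $h=g$.* These functions are odd under $x\mapsto x^*$. Hence the harmonic function $h-G_R(F)$ in the proof of Lemma 2 is the restriction to the half-ball of the Poisson integral of $h|_{\partial B_R}$. For $|x|\le R/2$ it is bounded by a dimensional constant times the mean of $|h|$ over $\partial B_R$. It therefore tends to zero along a sequence of radii, which suffices.
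* *To show that the integrals in (8) are finite.* For $f\in X$ this follows from (6) and Hölder's inequality.
* *To exclude $\chi\ge c>0$ in Step 3.* This is impossible for $\chi\in X$, since the means of $|\chi|$ over $B_R$ tend to zero.

The rest of the proof is unchanged. ∎
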